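\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\com}{\mathsf{Com}}
\newcommand{\ass}{\mathsf{Ass}}
\newcommand{\lie}{\mathsf{Lie}}
\newcommand{\Coo}{\mathsf{C}_\infty}
\newcommand{\Aoo}{\mathsf{A}_\infty}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fun}{\operatorname{Fun}}
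\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ash}{\text{\textexclamdown}}

\title{Rational commutative structures are determined by their underlying associative structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a symmetric monoidal $\infty$-category whose mapping spaces have rational nilpotent components. We prove that the forgetful functor from commutative to associative algebras in $\cC$ is a monomorphism in the homotopy category of $\infty$-categories: diagrams of commutative algebras, of any shape, are equivalent as soon as they are equivalent as diagrams of associative algebras. This strengthens two theorems of Campos, Petersen, Robert-Nicoud and Wierstra on dg algebras over a field. No linearity is needed, and a relative form of the result shows that a $\Q$-linear symmetric monoidal $\infty$-category is determined by its underlying braided monoidal $\infty$-category. We also show that the comparison of mapping spaces need not admit a retraction. The main tool is a criterion which converts a natural retraction of loop spaces into injectivity on path components.
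\end{abstract}

\maketitle

\section{Forgetting commutativity}

\begin{para}
Two commutative rings which are isomorphic as rings are isomorphic as commutative rings. The same goes for diagrams or sheaves of rings. One categorical level higher, it goes for symmetric monoidal categories regarded as braided ones. In each case the reason is that we have only forgotten a condition.
\end{para}

\begin{para}
In homotopy theory commutativity is a hierarchy of choices, and forgetting these choices can make different things equal. For example, $\mathrm{Sq}^3$ defines a nontrivial map of $\mathsf E_\infty$-spaces $\Z/2\to K(\Z/2,3)$. As a map of $\mathsf E_1$-spaces it is trivial, because $\mathrm{Sq}^3$ vanishes on classes of degree one.
\end{para}

\begin{para}
For dg algebras over a field of characteristic zero the situation is known to be better. Amrani \cite{Amr} found that, for augmented commutative algebras, the map from the commutative to the associative derived mapping space has a retraction after looping once. Saleh \cite{Sal} showed that associative formality implies commutative formality. The strongest results we know of are those of Campos, Petersen, Robert-Nicoud and Wierstra. The forgetful functor of homotopy categories is injective on isomorphism classes \cite[Theorem A]{CPRW1}. It is also faithful, and injective on all homotopy groups of mapping spaces \cite[Theorems 1.5 and 1.7]{CPRW2}. These theorems treat one object, or one morphism, at a time. We will deduce both from a statement about the forgetful functor as a whole, which has nothing to do with chain complexes.
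\end{para}

\begin{para}
Call a space \emph{rational} if each of its components is nilpotent and has uniquely divisible homotopy groups. No finiteness is assumed, and discrete spaces are rational. Call a functor $U\colon\cA\to\cB$ a \emph{weak monomorphism} if it is a monomorphism in the homotopy category of $\infty$-categories. This means that for every $\infty$-category $K$ and all $a,b\colon K\to\cA$, the relation $Ua\simeq Ub$ implies $a\simeq b$. We write $\CAlg(\cC)$ and $\Alg(\cC)$ for the $\infty$-categories of $\mathsf E_\infty$- and $\mathsf E_1$-algebras in $\cC$. Here is the main theorem.
\end{para}

\begin{thm}\label{main}
Let $\cC$ be a symmetric monoidal $\infty$-category with rational mapping spaces. Then
\[
U\colon \CAlg(\cC)\longrightarrow\Alg(\cC)
\]
is a weak monomorphism. More precisely, given $a,b\colon K\to\CAlg(\cC)$ and an equivalence $\varphi\colon Ua\simeq Ub$, there is an equivalence $a\simeq b$ with the same underlying equivalence in $\Fun(K,\cC)$ as $\varphi$. The same holds for non-unital algebras.
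\end{thm}

\begin{cor}\label{maps}
In this situation $U$ is injective on equivalence classes of objects. For any morphisms $u,v\colon A\to B$ of commutative algebras, the map
\[
\{\text{homotopies } u\simeq v\}\longrightarrow\{\text{homotopies } Uu\simeq Uv\}
\]
admits a retraction as a map of spaces. In particular $\Map(A,B)\to\Map(UA,UB)$ is injective on $\pi_0$ and split injective on all homotopy groups at every basepoint.
\end{cor}

\begin{para}
Say that an $\infty$-category is \emph{$\Q$-linear} if it is additive and its homotopy category is enriched in $\Q$-vector spaces. Its mapping spaces are then rational, with simple components. For the derived $\infty$-category of a field, Corollary \ref{maps} returns the two theorems of \cite{CPRW1,CPRW2} quoted above. But one may equally take modules over any commutative $\Q$-algebra or rational $\mathsf E_\infty$-ring, sheaves of complexes, filtered complexes, or rational equivariant spectra. Passing to $\cC^{\mathrm{op}}$ gives the result for homotopy coherent coalgebras. Since homotopy coherent diagrams in a combinatorial model category can be rectified \cite[Proposition 1.3.4.25]{HA}, we also get the following in the classical setting.
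\end{para}

\begin{cor}
Work over a field of characteristic zero, and let $K$ be a small category. If two $K$-diagrams of commutative dg algebras are joined by a zig-zag of objectwise quasi-isomorphisms of diagrams of dg algebras, then they are joined by such a zig-zag of diagrams of commutative dg algebras.
\end{cor}

\begin{para}
Because our argument does not use linearity, it can be applied to categories themselves. Call an $\infty$-category \emph{$\Q$-simple} if its mapping spaces are rational and have simple components. Every $\Q$-linear $\infty$-category is an example. We write $h$ for the passage to the homotopy category.
\end{para}

\begin{thm}\label{cats}
Let $\cC$ and $\cD$ be $\Q$-simple symmetric monoidal $\infty$-categories.
\begin{enumerate}[label=(\roman*)]
\item Let $\varphi\colon\cC\to\cD$ be a monoidal equivalence such that $h\varphi$ respects the symmetry constraints. Then the underlying functor of $\varphi$ can be made into a symmetric monoidal equivalence.
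\item The map from the space of symmetric monoidal functors $\cC\to\cD$ to the space of monoidal functors is injective on $\pi_0$ and on all homotopy groups.
\end{enumerate}
Moreover, the forgetful functor from $\Q$-simple symmetric monoidal $\infty$-categories to braided (that is, $\mathsf E_2$-) monoidal $\infty$-categories is a weak monomorphism.
\end{thm}

\begin{para}
The condition on $h\varphi$ cannot be dropped, as one sees from $\Z/2$-graded vector spaces with and without the Koszul sign rule. The theorem says that, rationally, a difference between two symmetric structures on a monoidal $\infty$-category is always visible in the homotopy category.

One might next hope to improve ``monomorphism'' to ``split monomorphism'', or at least to deloop Amrani's retraction. This is impossible, already for dg algebras.
\end{para}

\begin{prop}\label{nosplit}
Let $A=H^*(S^3\vee S^3;\Q)$. The map from the derived mapping space of commutative dg algebra maps $A\to\Q$ to that of dg algebra maps $A\to \Q$ has no retraction up to homotopy.
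\end{prop}

\begin{para}
Both Theorem \ref{main} and Theorem \ref{cats} come from the following fact about operads in spaces. Throughout, operads have one colour and no operations of arity zero, and mapping spaces are derived. Thus $\com$ is the terminal operad, and $\ass(n)=\Sigma_n$.
\end{para}

\begin{thm}\label{operads}
Let $F$ be a limit of operads all of whose spaces are rational. Then
\[
\pi_0\Map(\com,F)\longrightarrow\pi_0\Map(\ass,F)
\]
is injective.
\end{thm}

\begin{para}
Let us describe the proof. In \cite{CPRW1,CPRW2} the spaces to be compared are Maurer--Cartan spaces of convolution Lie algebras, and a gauge equivalence is built by a convergent iteration. An operad in spaces comes with no convolution algebra. However, the loop space of a rational space is naturally an infinite loop space, by means of the logarithm. This allows us to transport the linear theory to \emph{loop spaces}, and to get a natural retraction $r$ of $\Omega\Map(\com,F)\to\Omega\Map(\ass,F)$.

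It remains to get from loops to paths. Suppose that $\gamma$ is a path in $\Map(\ass,F)$ between two points of $\Map(\com,F)$. Instead of looking for an arbitrary path $\delta$ between them in $\Map(\com,F)$, we look for one which solves the equation
\[
r(\delta\cdot\gamma^{-1})\simeq *.
\]
When $F$ consists of Eilenberg--Mac Lane spaces, the space of solutions is contractible. Unlike nonemptiness, contractibility survives arbitrary limits. So we can climb the Postnikov tower of $F$, and no question of convergence arises.
\end{para}

\begin{para}
Several ingredients are borrowed. The splitting of Harrison cochains off Hochschild cochains is due to Barr \cite{Barr}, and we use it in the operadic form of \cite{Gri,CPRW1}. The equation above is a homotopy invariant version of the normalization approached by the iteration in \cite[Section 1]{CPRW1}, and the treatment of units also follows that paper. We expect that the $\Q$-linear case of Theorem \ref{main} could be reached by adapting its method. The use of the logarithm goes back to Quillen \cite{Qui}. Postnikov towers of operads have been studied by Mienn\'e and used in \cite{FTW}; for the associated cohomology theory see \cite{HH}.
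\end{para}

\begin{para}
Section \ref{s:spaces} collects what we need about rational spaces. We build the retraction in Section \ref{s:loops} and prove Theorem \ref{operads} in Section \ref{s:paths}. Section \ref{s:algebras} contains a relative version of Theorem \ref{main}, which is applied to categories in Section \ref{s:cats}. Proposition \ref{nosplit} is proved in Section \ref{s:nosplit}.
\end{para}

\begin{para}\label{conventions}
We use the language of \cite{HA}, enlarging the universe when necessary. We write $\cS$ and $\cS_*$ for spaces and pointed spaces, both with the cartesian product, and $\Mod_\Q$ for the derived $\infty$-category of $\Q$. If $\mathcal V$ is symmetric monoidal, $\Op(\mathcal V)$ denotes the $\infty$-category of algebras in $\mathcal V$ over the coloured operad governing operads. Its limits are computed aritywise. It is functorial in lax symmetric monoidal functors. For cartesian $\mathcal V$ it is therefore functorial in product-preserving functors and all natural transformations between them \cite[\S2.4.1]{HA}. We have $\Op(\cS_*)\simeq\Op(\cS)_{\com/}$.

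We use two standard comparisons.
\begin{itemize}
\item[$\diamond$] The $\infty$-categories $\Op(\cS)$ and $\Op(\Mod_\Q)$ are the localizations of simplicial operads and of dg operads at the weak equivalences \cite[Theorem 7.11]{PS}. The analogous statement holds for algebras over dg operads in characteristic zero.
\item[$\diamond$] An object $A$ of a symmetric monoidal $\infty$-category $\cC$ has an endomorphism operad, natural in $(\cC,A)$, with $\End_A(n)=\Map(A^{\otimes n},A)$. For $P\in\Op(\cS)$, the fibre of $\Alg_P(\cC)^\simeq\to\cC^\simeq$ over $A$ is naturally $\Map(P,\End_A)$. See \cite{CHH,Hau}.
\end{itemize}
\end{para}

\section{On rational spaces}\label{s:spaces}

\begin{para}\label{pullbacks}
Rational spaces are closed under finite products and homotopy pullbacks \cite[\S\S4.4 and 6.2]{MP}. We denote by $\cS_*^\Q\subset\cS_*$ the full subcategory of pointed rational spaces.
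\end{para}

\begin{lem}\label{log}
There is a functor $T\colon\cS_*^\Q\to\Mod_\Q^{\geq0}$ preserving finite products, and a natural equivalence of pointed spaces $\Omega X\simeq\Omega^\infty TX$.
\end{lem}

\begin{proof}
Passing to the component of the basepoint, we may model $X$ by a reduced simplicial set. Let $G$ be its Kan loop group, with lower central series $\Gamma_cG$, and let
\[
\widehat G=\varprojlim\nolimits_c\,(G/\Gamma_cG)\otimes\Q
\]
be the degreewise Mal'cev completion. The map $\overline WG\to\overline W\widehat G$ is a model for the Bousfield--Kan completion $X\to\Q_\infty X$ \cite[IV.4]{BK}. Hence $\widehat G$ is a homotopy functor of $X$, and $G\to\widehat G$ is a weak equivalence if $X$ is rational \cite[V.3]{BK}.

Let $TX$ be the inverse limit of the Mal'cev Lie algebras of the groups $(G/\Gamma_cG)\otimes\Q$, regarded as a simplicial vector space. The logarithm is a natural isomorphism of pointed simplicial sets $\widehat G\cong TX$ \cite[Appendix A]{Qui}. So $T$ preserves weak equivalences, and $\Omega X\simeq\Omega^\infty TX$ for rational $X$. Finally, $T$ preserves finite products since $\Omega$ does, and since $\Omega^\infty$ preserves products and is conservative on connective objects.
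\end{proof}

\begin{para}\label{tower}
We also need the refined Postnikov tower in functorial form. Let $X$ be pointed and connected, and let $n\geq1$. Put $\Gamma_1\pi_n=\pi_nX$, and let $\Gamma_{c+1}\pi_n$ be generated by the elements $(g\cdot a)a^{-1}$ with $g\in\pi_1X$ and $a\in\Gamma_c\pi_n$.

Attach cells to $X$ to kill $\Gamma_c\pi_n$, and then all homotopy groups above degree $n$. Call the result $\tau_{n,c}X$. The map $X\to\tau_{n,c}X$ is initial among pointed maps to connected $n$-truncated spaces with $\Gamma_c\pi_n=0$. Thus the $\tau_{n,c}$ form a tower of functors, with $\tau_{n,1}=\tau_{\leq n-1}$. Inspection of homotopy groups shows that they preserve finite products.

The fibre of $Y=\tau_{n,c+1}X\to Z=\tau_{n,c}X$ is $K(V,n)$, where $V=\Gamma_c\pi_n/\Gamma_{c+1}\pi_n$, and $\pi_1Y$ acts trivially on $V=\pi_{n+1}(Z,Y)$. By the relative Hurewicz theorem the cofibre $Z/Y$ is $n$-connected with $\pi_{n+1}=V$. Mapping $Z$ to $\tau_{\leq n+1}(Z/Y)$ therefore gives a natural fibre sequence
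\begin{equation}\label{kinv}\tag{$\dagger$}
\tau_{n,c+1}X\longrightarrow\tau_{n,c}X\longrightarrow K(V,n+1),
\end{equation}
whose three terms preserve finite products as functors of $X$. Pointed Eilenberg--Mac Lane spaces of a fixed degree $\geq2$ form a category equivalent to abelian groups, so the last term is naturally $\Omega K(V,n+2)$.

Suppose that $X$ is rational. Then $V$ is a $\Q$-vector space: this is clear for $n\geq2$, and follows from the Mal'cev correspondence for $n=1$. So all the spaces in \eqref{kinv} are rational. For fixed $n$ the tower $(\tau_{n,c}X)_c$ is eventually constant with value $\tau_{n+1,1}X$.
\end{para}

\begin{lem}\label{bounded}
Let $(X_i)$ be a diagram of rational spaces. Suppose there is a $c\geq 1$ such that every $X_i$ is $c$-truncated and has $\Gamma_c\pi_n=0$ for all $n\geq1$ and all basepoints. Then $\lim X_i$ is rational.
\end{lem}

\begin{proof}
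A point of the limit makes the diagram pointed. Its component does not change if each $X_i$ is replaced by the component of its basepoint. Then $X_i$ is obtained from a point by a finite number of the natural fibre sequences \eqref{kinv}, the same ones for all $i$. Take the limit of these sequences. Each $\lim_iK(V_i,n+1)$ is the infinite loop space of a rational spectrum, hence is rational. The claim follows by induction from \S\ref{pullbacks}.
\end{proof}

\section{A retraction on loop spaces}\label{s:loops}

\begin{para}
We begin with linear operads. Write $\Q[P]$ for the rational chains on an operad $P$ in spaces. If $E$ is an operad in $\Mod_\Q$ under $\Q[\com]$, then $\Map(\Q[\com],E)$ and $\Map(\Q[\ass],E)$ are pointed.
\end{para}

\begin{lem}\label{linear}
The map $\Omega\Map(\Q[\com],E)\to\Omega\Map(\Q[\ass],E)$ has a retraction which is natural in $E\in\Op(\Mod_\Q)_{\Q[\com]/}$.
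\end{lem}

\begin{proof}
We use Hinich's model structure on dg operads \cite{Hin}. The Koszul resolutions $\Aoo$ and $\Coo$ are cofibrant, and $\Aoo\to\Coo$ is the cobar construction on the map of Koszul dual cooperads $\pi\colon\ass^\ash\to\com^\ash$. As $\Coo$ is cofibrant, the $\infty$-category in the statement is the localization of the category of dg operads $E$ equipped with a map $\Coo\to E$. It suffices to give a strictly natural retraction on this category.

Let $\nabla_n$ be the algebra of polynomial forms on $\Delta^n$. For $P$ cofibrant, $\Map(P,E)$ is modelled by $\hom(P,E\otimes\nabla_\bullet)$. The free loop object of $E$ is $E\otimes\nabla(S^1)$, where $\nabla(S^1)\subset\nabla_1$ consists of the forms with equal values at the two endpoints. The inclusion $\Q[\varepsilon]=\Q\oplus\Q\,dt\subset\nabla(S^1)$ is a quasi-isomorphism of augmented algebras. Hence the loop space of $\Map(P,E)$ at a given point is, naturally in $P$ and $E$, the fibre over that point of the Kan fibration
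\[
\hom(P,E\otimes\Q[\varepsilon]\otimes\nabla_\bullet)\longrightarrow\hom(P,E\otimes\nabla_\bullet).
\]

Consider the convolution dg Lie algebras
\[
\h_n=\prod_{k\geq2}\hom_{\Sigma_k}(\com^\ash(k),E(k)\otimes\nabla_n),\qquad
\g_n=\prod_{k\geq2}\hom_{\Sigma_k}(\ass^\ash(k),E(k)\otimes\nabla_n).
\]
Maps out of a cobar construction are Maurer--Cartan elements \cite[\S6.5]{LV}. Let $\alpha$ correspond to $\Coo\to E$. Then $\alpha+\varepsilon\beta$ is a Maurer--Cartan element exactly when $\beta$ is a cycle of degree zero for $d+[\alpha,-]$. So the map in the statement is modelled by
\[
\pi^*\colon Z_0(\h_\bullet,\,d+[\alpha,-])\longrightarrow Z_0(\g_\bullet,\,d+[\pi^*\alpha,-]).
\]

The morphism $\lie\to\ass$ has a left inverse as a map of infinitesimal $\lie$-bimodules \cite{Gri}, \cite[Section 2]{CPRW1}. Dualizing and suspending, we get a section $s$ of $\pi$ which is a map of infinitesimal $\com^\ash$-bicomodules. The convolution bracket is defined by the infinitesimal decomposition map, so this says that $s^*[\pi^*\alpha,\beta]=[\alpha,s^*\beta]$ for $\beta\in\g_n$. Thus $s^*$ commutes with the twisted differentials. It is simplicial, natural in $(E,\alpha)$, and satisfies $s^*\pi^*=\id$.
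\end{proof}

\begin{prop}\label{retraction}
The map $\Omega\Map(\com,F)\to\Omega\Map(\ass,F)$ has a retraction which is natural in $F\in\Op(\cS_*^\Q)$.
\end{prop}

\begin{proof}
For a simplicial vector space $V$ put $\Theta V=\Q\oplus V$. The formula
\[
\Theta V\otimes\Theta W\longrightarrow\Theta(V\oplus W),\qquad (a,v)\otimes(b,w)\longmapsto(ab,\,bv,\,aw),
\]
makes $\Theta$ a lax symmetric monoidal functor from the direct sum to the tensor product. On underlying simplicial sets, $v\mapsto(1,v)$ is a monoidal natural transformation $V\to\Theta V$, and it is the inclusion of a union of components. All the functors and monoidal products here preserve weak equivalences, so they descend to the localizations \cite[Appendix A]{NS}.

Consequently an operad $M$ in $(\Mod_\Q^{\geq0},\oplus)$ gives a linear operad $\Theta M$ under $\Theta(0)=\Q[\com]$. It also gives a natural map of pointed operads $\Omega^\infty M\to\Omega^\infty\Theta M$, which becomes an equivalence after looping.

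By Lemma \ref{log} we may take $M=TF[1]$. Put $E(F)=\Theta(TF[1])$. We obtain natural equivalences of operads in pointed spaces
\[
\Omega F\simeq\Omega^\infty TF\simeq\Omega\,\Omega^\infty(TF[1])\simeq\Omega\,\Omega^\infty E(F).
\]
The functor $\Q[-]$ is symmetric monoidal with right adjoint $\Omega^\infty$, so these induce an adjunction on operads. Hence
\[
\Omega\Map(P,F)\simeq\Map(P,\Omega F)\simeq\Omega\Map(P,\Omega^\infty E(F))\simeq\Omega\Map(\Q[P],E(F)),
\]
naturally in $F$ and in $P\in\Op(\cS)$. Apply this to $\ass\to\com$ and use Lemma \ref{linear}.
\end{proof}

\section{From loops to paths}\label{s:paths}

\begin{para}\label{setup}
The next step is formal. Let $\cE$ be a pointed $\infty$-category with small limits, and let $\cR\subset\cE$ be a full subcategory closed under finite products. Let $f\colon X\to Y$ be a natural transformation between limit-preserving functors $\cE\to\cS_*$. Assume given, on $\cR$, a natural transformation $r\colon\Omega Y\to\Omega X$ with $r\circ\Omega f\simeq\id$.

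A \emph{marking} of $F\in\cE$ is a point of the fibre of $X(F)\to Y(F)$, that is, a point $y\in X(F)$ together with a path $\gamma$ from the basepoint to $f(y)$. Marked objects form an $\infty$-category, the left fibration over $\cE$ classified by the fibre of $f$. Let $\Pi(F,y)$ be the space of paths in $X(F)$ from the basepoint to $y$. For marked objects of $\cR$ we have a natural map
\[
\Phi\colon\Pi(F,y)\longrightarrow\Omega X(F),\qquad \delta\longmapsto r\big(f(\delta)\cdot\gamma^{-1}\big),
\]
where paths are composed from left to right. Say that $F\in\cR$ is \emph{tame} if $\Phi$ is an equivalence for every marking of $F$.
\end{para}

\begin{prop}\label{criterion}
In the situation of \S\ref{setup} the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $F'$ and $F=\Omega F'$ both lie in $\cR$, then $F$ is tame.
\item Let $F$ be a limit in $\cE$ of tame objects. Then $\Pi(F,y)$ is nonempty for every marking $(y,\gamma)$ of $F$. If moreover $F\in\cR$, then $F$ is tame.
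\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $(y,\gamma)$ be a marking. The map $f_F$ is equivalent to $\Omega f_{F'}$, so it has the pointed retraction $r_{F'}$. Since $f(y)$ lies in the component of the basepoint, so does $y$. Choose $\delta_0\in\Pi(F,y)$, and let $\ell=f(\delta_0)\cdot\gamma^{-1}\in\Omega Y(F)$. The map $\omega\mapsto\omega\cdot\delta_0$ is an equivalence $\Omega X(F)\to\Pi(F,y)$.

Now $F$ is a group object of $\cR$, and $r$ is a natural transformation of product-preserving functors. So $r_F$ is an $H$-map for the multiplications induced by that of $F$. By the Eckmann--Hilton argument these are homotopic to composition of loops. We get homotopies of maps in the variable $\omega$,
\[
\Phi(\omega\cdot\delta_0)\simeq r\big(f(\omega)\cdot\ell\big)\simeq rf(\omega)\cdot r(\ell)\simeq\omega\cdot r(\ell).
\]
The last map is an equivalence, so $\Phi$ is one too.

(ii) Write $F=\lim F_i$. A marking of $F$ lifts the limit cone to a cone of marked objects. Since $X$ preserves limits,
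\[
\Pi(F,y)\simeq\lim\Pi(F_i,y_i)\xrightarrow{\ \lim\Phi\ }\lim\Omega X(F_i)\simeq\Omega X(F)
\]
is an equivalence, and its target is nonempty. If $F\in\cR$, this composite is the map $\Phi$ for $F$, by naturality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{operads}]
Take $\cE=\Op(\cS_*)$ and $\cR=\Op(\cS_*^\Q)$. Let $X=\Map(\com,-)$ and $Y=\Map(\ass,-)$, the maps being taken in $\Op(\cS)$, and let $r$ be given by Proposition \ref{retraction}. We claim that every $F\in\cR$ is tame.

Let $F^0\subset F$ be the suboperad of basepoint components. Then $X(F^0)\subset X(F)$ and $Y(F^0)\subset Y(F)$ are the unions of components formed by the maps landing in $F^0$. Since each $\ass(n)$ is nonempty, every marking of $F$ comes from $F^0$, and the corresponding maps $\Phi$ agree. So we may assume that the spaces of $F$ are connected.

The functors of \S\ref{tower} preserve products, so they can be applied to $F$. They give a tower $\tau_{n,c}F$ in $\cR$ and fibre sequences \eqref{kinv} in $\cE$. The base of each sequence is the loop object of an operad in $\cR$, so it is tame by Proposition \ref{criterion}(i). The zero object $\tau_{1,1}F$ is tame as well. Proposition \ref{criterion}(ii) now gives three things in turn.
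\begin{itemize}
\item[$\diamond$] If $\tau_{n,c}F$ is tame, then so is $\tau_{n,c+1}F$, which is a pullback of tame objects.
\item[$\diamond$] If $\tau_{n,c}F$ is tame for all $c$, then so is $\tau_{n+1,1}F=\lim_c\tau_{n,c}F$. This equality holds because the tower is eventually constant in each arity.
\item[$\diamond$] By induction all $\tau_{n,1}F$ are tame, and hence so is $F=\lim_n\tau_{n,1}F$.
\end{itemize}
This proves the claim.

Finally let $F=\lim F_i$ be as in the theorem, and let $x,y\colon\com\to F$ have restrictions to $\ass$ joined by a path $\gamma$. Use $x$ as the basepoint of $F$ and of all the $F_i$. Then $F$ is a limit of tame objects and $(y,\gamma)$ is a marking. By Proposition \ref{criterion}(ii) there is a path from $x$ to $y$.
\end{proof}

\section{Algebras and diagrams of algebras}\label{s:algebras}

\begin{para}
Let $p\colon\cC\to\cC'$ be a symmetric monoidal functor. We say that $p$ is \emph{rational} if all fibres of all the maps $\Map(A,B)\to\Map(pA,pB)$ are rational. We say that $p$ is \emph{pro-rational} if there is a cone from $p$ to a diagram of rational symmetric monoidal functors $p_i\colon\cC_i\to\cC_i'$ such that $\cC\to\lim\cC_i$ and $\cC'\to\lim\cC_i'$ are fully faithful. Put
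\[
\Alg(p)=\Alg(\cC)\times_{\Alg(\cC')}\CAlg(\cC').
\]
Theorem \ref{main} is the case $\cC'=*$ of the following.
\end{para}

\begin{thm}\label{relative}
If $p$ is pro-rational, then $\CAlg(\cC)\to\Alg(p)$ is a weak monomorphism. More precisely, let $a,b\colon K\to\CAlg(\cC)$, and let $\varphi$ be an equivalence between their images in $\Fun(K,\Alg(p))$. Then there is an equivalence $a\simeq b$ which agrees with $\varphi$, up to homotopy, in $\Fun(K,\cC)$. The same holds for non-unital algebras.
\end{thm}

\begin{proof}
\emph{Non-unital algebras, $K=*$.} We mark non-unital algebras by a superscript. Consider $\CAlg^\nun(\cC)^\simeq\to\Alg^\nun(p)^\simeq$ as a map of spaces over
\[
B=\cC^\simeq\times_{(\cC')^\simeq}\CAlg^\nun(\cC')^\simeq .
\]
A point of $B$ is an object $A\in\cC$ with a map $\com\to\End_{pA}$. Set
\[
F=\End_A\times_{\End_{pA}}\com.
\]
By \S\ref{conventions}, and because $\com$ is terminal, the map on fibres over this point is $\Map(\com,F)\to\Map(\ass,F)$. The operad $F$ is the limit of the operads $F_i$ defined in the same way from the $p_i$. Each $F_i(n)$ is a fibre of $p_i$ on a mapping space, so it is rational. By Theorem \ref{operads}, our map is injective on $\pi_0$ of every fibre.

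Transport $b$ backwards along the image of $\varphi$ in $B$. This gives a point $b'$ in the same fibre as $a$, and $\varphi$ joins the images of $a$ and $b'$ within a fibre. So $a$ and $b'$ are joined within their fibre. The composite $a\simeq b'\simeq b$ covers the image of $\varphi$ in $B$, and hence in $\cC^\simeq$.

\emph{Unital algebras, $K=*$.} Forgetting units, the previous step gives an equivalence $a\simeq b$ of non-unital commutative algebras. By \cite[Corollary 5.4.4.7]{HA}, the forgetful functor identifies $\CAlg(\cC)$ with the subcategory of $\CAlg^\nun(\cC)$ consisting of algebras with a unit up to homotopy and maps preserving such units. An equivalence preserves them, so it lifts to $\CAlg(\cC)$.

\emph{General $K$.} Give functor categories the pointwise tensor product. Then $\Fun(K,-)$ commutes with the formation of algebras and with pullbacks, so it is enough to show that $\Fun(K,p)$ is pro-rational. A mapping space in $\Fun([m],\cC_i)$ is an iterated pullback of finitely many mapping spaces of $\cC_i$, and likewise for $\cC'_i$. Hence $\Fun([m],p_i)$ is rational by \S\ref{pullbacks}. Since $K$ is the colimit of its simplices, $\Fun(K,p_i)=\lim_{[m]\to K}\Fun([m],p_i)$. As $\Fun(K,-)$ preserves limits and fully faithful functors, the diagram of all the $\Fun([m],p_i)$ exhibits $\Fun(K,p)$ as pro-rational.
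\end{proof}

\begin{para}
Corollary \ref{maps} is a general feature of weak monomorphisms.
\end{para}

\begin{lem}\label{formal}
Let $U\colon\cA\to\cB$ be a weak monomorphism, let $a,b\in\cA$, and put $M=\Map(a,b)$ and $N=\Map(Ua,Ub)$. For all $u,v\in M$, the map from the space of paths $u\simeq v$ in $M$ to the space of paths $Uu\simeq Uv$ in $N$ has a retraction.
\end{lem}

\begin{proof}
Let $q_1,q_2\colon\cA\times_\cB\cA\to\cA$ be the projections and $\Delta$ the diagonal. Since $Uq_1\simeq Uq_2$, there is an equivalence $H\colon q_1\simeq q_2$. Its restriction $\theta=H\Delta$ is an automorphism of $\id_\cA$. Replacing $H$ by $(\theta^{-1}q_2)\circ H$, we may assume that $H\Delta\simeq\id$.

We have $\Map(\Delta a,\Delta b)=M\times_NM$. So $H$ induces a homotopy between the two projections $M\times_NM\to M$ which is constant on the diagonal. This is the same as a retraction of $M\to M\times_NM$ over $M\times M$. Take fibres over $(u,v)$.
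\end{proof}

\section{Symmetric monoidal categories}\label{s:cats}

\begin{para}
Let $\Cat^\Q$ be the $\infty$-category of $\Q$-simple $\infty$-categories and all functors, and let $\Cat_1$ be the $(2,1)$-category of ordinary categories. Both carry the cartesian monoidal structure, and $h\colon\Cat^\Q\to\Cat_1$ preserves finite products.
\end{para}

\begin{prop}\label{hrational}
The functor $h\colon\Cat^\Q\to\Cat_1$ is pro-rational.
\end{prop}

\begin{proof}
Let $\Cat_{\leq k}^\Q\subset\Cat^\Q$ consist of the categories with $k$-truncated mapping spaces. Truncation of mapping spaces is left adjoint to this inclusion and preserves finite products. For every $\cD$ we have $\cD\simeq\lim_k\tau_{\leq k}\cD$, since Postnikov towers converge both on mapping spaces and on the space of objects. Hence $\Cat^\Q\to\lim_k\Cat^\Q_{\leq k}$ is fully faithful. It remains to show that $h$ is rational on $\Cat^\Q_{\leq k}$.

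So let $\cC,\cD\in\Cat^\Q_{\leq k}$. The map $\Map(\cC,\cD)\to\Map(h\cC,h\cD)=\Map(\cC,h\cD)$ is the limit, over the simplices $[m]\to\cC$, of the maps
\[
\Map([m],\cD)\longrightarrow\Map([m],h\cD).
\]
Let $W$ be the fibre of this last map over a string of morphisms $u_i\colon x_{i-1}\to x_i$, where $1\le i\le m$. By Lemma \ref{bounded}, it suffices to show that $W$ is rational, is $(k+1)$-truncated, and has $\Gamma_3\pi_n=0$ for all $n$.

The fibre $W_x$ of $\cD^\simeq\to(h\cD)^\simeq$ over an object $x$ is simply connected, with $\pi_nW_x=\pi_{n-1}(\Map(x,x),\id)$ for $n\geq2$. Evaluation at the vertices gives a fibre sequence
\[
\prod_{i=1}^m\Map(x_{i-1},x_i)_{u_i}\longrightarrow W\longrightarrow\prod_{i=0}^mW_{x_i},
\]
where the subscript $u_i$ selects a component. The fibre is connected and simple, the base is simply connected, and both are rational and $(k+1)$-truncated. So $W$ is connected and $(k+1)$-truncated, and its homotopy groups are $\Q$-vector spaces.

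The fundamental group of the fibre surjects onto $\pi_1W$. Thus $\pi_1W$ acts trivially on the image of $\pi_n$ of the fibre, and it also acts trivially on $\pi_n$ of the base. It follows that $\Gamma_2\pi_nW$ lies in that image, and that $\Gamma_3\pi_nW=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cats}]
Apply Theorem \ref{relative} to $p=h$. Recall that $\mathsf E_1$-, $\mathsf E_2$- and $\mathsf E_\infty$-algebras in $\Cat_1$ are monoidal, braided and symmetric monoidal categories in the usual sense.

For a monoidal functor between ordinary symmetric monoidal categories, being symmetric is a property. Therefore the space of maps $\cC\to\cD$ in $\Alg(h)$ is a union of components of the space of monoidal functors, namely those $\varphi$ for which $h\varphi$ is symmetric. Statement (i) is now the case $K=*$ of Theorem \ref{relative}, and (ii) follows from Lemma \ref{formal}.

For the last statement, note that $\CAlg(\Cat_1)\to\Alg_{\mathsf E_2}(\Cat_1)$ is fully faithful. So if two diagrams in $\CAlg(\Cat^\Q)$ become equivalent in $\Alg_{\mathsf E_2}(\Cat^\Q)$, then they become equivalent in
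\[
\Alg_{\mathsf E_2}(\Cat^\Q)\times_{\Alg_{\mathsf E_2}(\Cat_1)}\CAlg(\Cat_1),
\]
and hence in $\Alg(h)$. Theorem \ref{relative} applies again.
\end{proof}

\section{The retraction does not deloop}\label{s:nosplit}

\begin{proof}[Proof of Proposition \ref{nosplit}]
The algebra $A$ is obtained by adjoining a unit to its augmentation ideal $\bar A$, so we may compute with non-unital maps $\bar A\to\Q$. The product on $\bar A$ is zero. By \cite[Proposition 1.18]{CPRW2}, the map in question is $\MC_\bullet(\h)\to\MC_\bullet(\g)$, where $\h$ and $\g$ are the linear duals of the commutative and associative bar constructions of $\bar A$. Explicitly, $\g$ is the augmentation ideal of $\Q\langle x,y\rangle$ with the commutator bracket, where $|x|=|y|=2$, and $\h\subset\g$ is the free Lie algebra on $x$ and $y$. The differentials vanish.

Both Lie algebras are positively graded and of finite type. So their Maurer--Cartan spaces are the simply connected realizations of their Chevalley--Eilenberg algebras, and have homotopy Lie algebras $\h$ and $\g$ \cite[\S\S13, 17 and 23]{FHT}. A retraction of spaces would therefore give a retraction of graded Lie algebras $\rho\colon\g\to\h$.

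The elements $\rho(x^2)$ and $\rho(x^3)$ commute with $\rho(x)=x$. The centralizer of $x$ in $\h$ is $\Q x$, so both vanish for degree reasons. On the other hand, expanding in $\Q\langle x,y\rangle$ shows that
\[
[x,[x,[x,y]]]=x^3y-3x^2yx+3xyx^2-yx^3=4\,[x^3,y]-3\,[x^2,\,xy+yx].
\]
Hence $\rho$ kills the nonzero element $[x,[x,[x,y]]]$ of $\h$, which is a contradiction.
\end{proof}

\end{document}
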